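\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}

\title[Unital bases of source algebras]{A short proof of the Barker--Gelvin
criteria for unital bases of source algebras}
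\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barker and Gelvin showed that the source algebra of a block has an invariant
basis of units if and only if it has all twisted units, and if and only if it
is balanced in the block algebra. We give a short proof, based on an
elementary argument that detects conjugacy of idempotents in Brauer quotients.
We also show that these conditions hold whenever an invariant basis is a
characteristic biset of the block fusion system.
\end{abstract}

\maketitle

\section{Introduction}

The defect group of a block acts on the source algebra from both sides, and
some basis is permuted by the two actions. Barker and Gelvin \cite{BG1}
conjectured that this basis is a characteristic biset for the fusion system of
the block. They proposed three sufficient conditions, and their main theorem
says that the three are equivalent. The purpose of this paper is to give a
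short proof of that theorem.

Let $G$ be a finite group, and let $\cO$ be a complete local noetherian domain
with maximal ideal $\fm$ and algebraically closed residue field $k$ of
characteristic $p>0$; the case $\cO=k$ is included. Fix a block $b$ of $\cO G$
with block algebra $\cB=\cO Gb$, a defect group $D$, and a source idempotent
$\ell\in\cB^D$. Write $\cS=\ell\cB\ell$ for the source algebra and $\cF$ for the
fusion system on $D$ determined by $\ell$.

A basis is \emph{unital} if it consists of units. The other two conditions
concern isomorphisms $\varphi\colon P\to Q$ between subgroups of $D$. One asks
for an invertible element in the Brauer quotient of $\cS$ twisted by $\varphi$.
The other asks that local points of $P$ and $Q$ which correspond under $\varphi$
occur equally often in $\ell$. See Definitions~\ref{def:twisted}
and~\ref{def:balanced}.

\begin{mainthm}[{\cite[Theorem 4]{BG1}}]\label{thm:main}
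The following are equivalent.
\begin{enumerate}
\item $\cS$ has a unital $(D,D)$-invariant $\cO$-basis.
\item $\cS$ has all twisted units.
\item $\cS$ is balanced in $\cB$.
\end{enumerate}
\end{mainthm}

Barker and Gelvin prove the equivalence for a wider class of algebras, which
they call divisible. Our argument covers these, and makes no use of
divisibility.

\begin{mainthm}\label{thm:general}
Let $S$ be a finite $p$-group and $\cA$ a bifree $S$-algebra. The following are
equivalent.
\begin{enumerate}
\item $\cA$ has a unital $(S,S)$-invariant $\cO$-basis.
\item $\cA$ has all twisted units.
\item $\cA$ is intrinsically balanced.
\end{enumerate}
If $\cA=\ell\hA\ell$, where $\hA$ is a bifree $S$-algebra with a unital
invariant basis and $\ell\in\hA^S$ is an idempotent, then these conditions hold
if and only if $\cA$ is balanced in $\hA$.
\end{mainthm}

The difficulty lies in producing a unit of $\cA$ from data in its Brauer
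quotients. In \cite[\S5]{BG1} this is done by building an equivariant,
multiplicity-preserving isomorphism between two posets of local pointed groups,
and then matching two of Puig's local invariant decompositions \cite{Puig} by
an inductive count. The later treatment in \cite[\S\S3--5]{BG2} is shorter. It
still rests on Puig's generalization of Green's indecomposability theorem, on
defect pointed groups, and on the transport of pointed subgroups and relative
multiplicities along fusions. More recent work, such as \cite{CT}, quotes the
criteria from there.

None of those tools is needed here. A unit intertwining $P$ and $Q$ exists
exactly when the two diagonal idempotents of the matrix algebra $M_2(\cA)$ are
conjugate in a certain $P$-fixed subalgebra. Twisted units and balance say that
these two idempotents are conjugate in the Brauer quotients. So everything
reduces to one statement, Proposition~\ref{prop:key}: conjugacy in all Brauer
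quotients implies conjugacy. To prove it we cancel common summands, pass to a
Brauer quotient at a subgroup of largest possible order, and use the fact that
a $p$-group acting on a nonzero vector space in characteristic $p$ fixes a
nonzero vector.

Proposition~\ref{prop:key} is an analogue of Burnside's theorem that a finite
$P$-set is determined by its numbers of fixed points. It can also be deduced
from Puig's theorem, and its substance is implicit in \cite{BG1,BG2}; our
contribution is the reduction to it and the direct proof. The use of an element
of trace one to compare ideals of a ring with those of its fixed ring is
standard in noncommutative Galois theory (see \cite{Cohen,Mont}), and
$M_2(\cA)$ serves as the usual ring of a Morita context. The two auxiliary
Lemmas~\ref{lem:basis} and~\ref{lem:twosided} are due to Barker and Gelvin, and
we include their proofs.

The matrix algebra also yields a further result. A unital invariant basis of
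$\cS$ is known to be $\cF$-characteristic \cite[Proposition 8.7.11]{LinBook}.
To our knowledge the converse is new.

\begin{mainthm}\label{thm:char}
If a $(D,D)$-invariant $\cO$-basis of $\cS$ is $\cF$-stable, in particular if it
is $\cF$-characteristic, then $\cS$ has a unital $(D,D)$-invariant $\cO$-basis.
\end{mainthm}

Thus all four conjectures of \cite{BG1} are equivalent, block by block. We do
not prove the conjectures themselves.

The sections are arranged as follows.
\begin{itemize}
\item[\S\ref{sec:prelim}] fixes notation and introduces the matrix algebra.
\item[\S\ref{sec:key}] proves the conjugacy criterion for idempotents.
\item[\S\ref{sec:unital}] reduces the existence of a unital basis to the
existence of single units.
\item[\S\ref{sec:twisted}] treats twisted units.
\item[\S\ref{sec:balance}] treats balance, and completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:general}.
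\item[\S\ref{sec:fusion}] relates the conditions to $\cF$ and proves
Theorem~\ref{thm:char}. The earlier sections do not depend on it.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

All algebras are finitely generated as $\cO$-modules, and those called $\cA$,
$\hA$ or $\cE$ are $\cO$-free. The letters $S$ and $P$ denote finite
$p$-groups. The facts we use without proof are textbook material, for which see
\cite[\S\S3, 4, 11, 14, 27]{Thev}.

\subsection{Idempotents and points}\label{subsec:idem}

Idempotents $e,f$ of an algebra $C$ are \emph{associate}, written $e\sim f$, if
$e=ts$ and $f=st$ for some $s\in fCe$ and $t\in eCf$. This relation is
unchanged on passing to a corner algebra $cCc$ containing $e$ and $f$. A
\emph{point} of $C$ is a conjugacy class $\gamma$ of primitive idempotents, and
$m(\gamma,e)$ is the number of members of $\gamma$ in a primitive decomposition
of $e$. By the Krull--Schmidt theorem,
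\[
e\sim f\iff e\text{ and }f\text{ are conjugate}\iff
m(\gamma,e)=m(\gamma,f)\text{ for all }\gamma .
\]
In particular, associate summands can be cancelled. Each simple $C$-module $L$
corresponds to a point $\gamma$, and $eL\ne0$ if and only if $m(\gamma,e)\ne0$.

Let $\cE$ be a $P$-algebra and $R\le P$. The \emph{Brauer quotient} is
\[
\cE(R)=\cE^R\Big/\Big(\fm\cE^R+\sum_{T<R}\tr_T^R(\cE^T)\Big),
\]
with quotient map $\br_R$. The same formula applies to modules and commutes
with direct sums, so that $(c\cE c)(R)=\br_R(c)\cE(R)\br_R(c)$ for any
idempotent $c\in\cE^R$. A point of $\cE^R$ is \emph{local} if $\br_R$ does not
annihilate it. The local points map bijectively to the points of $\cE(R)$, with
multiplicities preserved. Hence, for idempotents $e,f\in\cE^R$,
\begin{equation}\label{eq:local}
\br_R(e)\sim\br_R(f)\iff m(\gamma,e)=m(\gamma,f)
\text{ for all local points $\gamma$ of $\cE^R$}.
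\end{equation}

\subsection{Twisted Brauer quotients}\label{subsec:twisted}

Let $\cA$ be an interior $S$-algebra, viewed as an $S\times S$-module by
$(x,y)a=xay^{-1}$. For an isomorphism $\varphi\colon P\to Q$ between subgroups of
$S$, put $\Delta(\varphi)=\{(\varphi(x),x)\mid x\in P\}$. We write
\[
\cA^\varphi=\{a\in\cA\mid ax=\varphi(x)a\text{ for all }x\in P\}
\]
for the fixed points of $\Delta(\varphi)$, and
$\br_\varphi\colon\cA^\varphi\to\cA(\varphi)$ for the map onto the Brauer quotient
at $\Delta(\varphi)$. If $w\in\cA^\varphi$ is a unit, then
$w^{-1}\in\cA^{\varphi^{-1}}$. Conjugation by $w$ is then an isomorphism
$\cA^P\to\cA^Q$ that respects relative traces, and so induces a bijection
$\gamma\mapsto{}^w\gamma$ of local points.

We call $\cA$ \emph{bifree} if it has an $(S,S)$-invariant $\cO$-basis $Y$ on
which the left and right actions are each free. The stabilizer in $S\times S$
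of an element of $Y$ then has the form $\Delta(\varphi)$. For any invariant
basis $Y$ we have
\begin{equation}\label{eq:dim}
\dim_k\cA(\varphi)=|Y^{\Delta(\varphi)}|.
\end{equation}
Let $\Phi(\cA)$ be the set of those $\varphi$ with $\cA(\varphi)\ne0$. For bifree
$\cA$, \eqref{eq:dim} shows that $\Phi(\cA)$ is closed under restriction to
subgroups. When $\cA$ is divisible in the sense of \cite{BG1}, $\Phi(\cA)$ is the
set of isomorphisms of the category denoted there by $\mathfrak F_S(\cA)$.

A direct summand of a permutation module for a $p$-group has an invariant basis
isomorphic to an invariant subset of the original one. So if $\hA$ is bifree and
$\ell\in\hA^S$ is an idempotent, then $\ell\hA\ell$ is bifree and
$\Phi(\ell\hA\ell)\subseteq\Phi(\hA)$.

\subsection{The matrix algebra of an isomorphism}\label{subsec:matrix}

Given $\varphi\colon P\to Q$, let $\cE_\varphi$ be the algebra $M_2(\cA)$, on which
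$x\in P$ acts as conjugation by $\diag(x,\varphi(x))$. It contains the
orthogonal $P$-fixed idempotents $e_1=\diag(1,0)$ and $e_2=\diag(0,1)$. The
action preserves each matrix entry, so for $R\le P$, with
$\psi\colon R\to\varphi(R)$ the restriction of $\varphi$, we have
\[
\cE_\varphi^R=\begin{pmatrix}\cA^R&\cA^{\psi^{-1}}\\
\cA^\psi&\cA^{\varphi(R)}\end{pmatrix},\qquad
\cE_\varphi(R)=\begin{pmatrix}\cA(R)&\cA(\psi^{-1})\\
\cA(\psi)&\cA(\varphi(R))\end{pmatrix}.
\]
Multiplication in $\cE_\varphi(R)$ gives associative products between its four
entries, all induced by the multiplication of $\cA$. The definition of
associate idempotents now reads as follows.

\begin{lemma}\label{lem:dictionary}
With this notation:
\begin{enumerate}
\item $e_1\sim e_2$ in $\cE_\varphi^P$ if and only if $\cA^\varphi$ contains a unit.
\item $\br_R(e_1)\sim\br_R(e_2)$ in $\cE_\varphi(R)$ if and only if there are
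$u\in\cA(\psi)$ and $u^\dag\in\cA(\psi^{-1})$ with $u^\dag u=1_{\cA(R)}$ and
$uu^\dag=1_{\cA(\varphi(R))}$.\qed
\end{enumerate}
\end{lemma}

\section{Idempotents fixed by a $p$-group}\label{sec:key}

We begin with a standard consequence of the Mackey formula.

\begin{lemma}\label{lem:top}
Let $\cE\neq0$ be a $P$-algebra. Choose $R\le P$ of maximal order such that
$\cE(R)\ne0$, and put $W=N_P(R)/R$. Then $\br_R(\cE^P)=\tr_1^W(\cE(R))$.
\end{lemma}

\begin{proof}
Such an $R$ exists because $\cE(1)=\cE/\fm\cE\ne0$. If $|T|>|R|$, then $\cE^T$ is
spanned by $\fm\cE^T$ and by traces from proper subgroups of $T$. Applying this
repeatedly gives
\[
\cE^P=\fm\cE^P+\sum_{|T|\le|R|}\tr_T^P(\cE^T).
\]
For $a\in\cE^T$, group the terms of $\tr_T^P(a)=\sum_{gT}{}^ga$ into $R$-orbits.
The map $\br_R$ annihilates the sum over each nontrivial orbit, leaving only
the cosets $gT$ with $R\le{}^gT$. When $|T|\le|R|$, there are none unless $T$ is
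conjugate to $R$. In that case $\tr_T^P(\cE^T)=\tr_R^P(\cE^R)$, and for $T=R$ the
remaining terms add up to $\tr_1^W(\br_R(a))$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\cE$ be a $P$-algebra and let $e,f\in\cE^P$ be orthogonal idempotents. If
$\br_R(e)\sim\br_R(f)$ in $\cE(R)$ for every $R\le P$, then $e\sim f$ in $\cE^P$.
\end{prop}

\begin{proof}
Take a counterexample with $\cE$ of least rank. Then $e+f=1$, since the corner
$(e+f)\cE(e+f)$ is also a counterexample. Moreover, no point of $\cE^P$ occurs
in both $e$ and $f$: otherwise, cancelling one primitive summand from each
would give a counterexample in $\cE$ with $e+f\ne1$. We reach a contradiction by
finding a simple $\cE^P$-module $L$ with $eL\ne0$ and $fL\ne0$.

Take $R$ and $W$ as in Lemma~\ref{lem:top}, and write $B=\cE(R)$ and
$\tr=\tr_1^W$. By that lemma, $C:=\br_R(\cE^P)$ equals $\tr(B)$. In particular
$1_B=\tr(a)$ for some $a\in B$. Let $L$ be a minimal left ideal of $C$, which is a
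simple $\cE^P$-module via $\br_R$. Since $W$ fixes $L$ pointwise, $V=BL$ is a
nonzero $W$-stable left ideal of $B$, and $\tr(V)=\tr(B)L=L$. Every $W$-fixed
$v\in V$ therefore lies in $L$, because
\[
v=\tr(a)v=\tr(av).
\]

Put $\bar e=\br_R(e)$ and $\bar f=\br_R(f)$. We have $V=\bar eV\oplus\bar fV$, and
the summands have equal dimension since $\bar e\sim\bar f$ in $B$. Thus each is a
nonzero $kW$-module. As $W$ is a $p$-group, each contains a nonzero fixed
vector. These vectors lie in $L$, so $eL\ne0$ and $fL\ne0$.
\end{proof}

\section{Unital bases}\label{sec:unital}

From now on $\cA$ is a bifree $S$-algebra. The next lemma comes from
\cite[\S4]{BG1} and \cite[Theorem 2.4]{BG2}.

\begin{lemma}\label{lem:basis}
$\cA$ has a unital invariant basis if and only if $\cA^\varphi$ contains a unit
for every $\varphi\in\Phi(\cA)$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:dim}. For sufficiency, let $Y$ be a bifree
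invariant basis. The stabilizer of $y\in Y$ is $\Delta(\varphi)$ for some
$\varphi\in\Phi(\cA)$, and so fixes a unit. Choosing one such unit for each orbit
representative, we obtain an $S\times S$-equivariant map $Y\to\cA^\times$,
$y\mapsto u_y$. For every $\lambda\in\cO$, the family $(y+\lambda u_y)_{y\in Y}$ is
permuted by $S\times S$.

The determinant of this family with respect to $Y$ is a polynomial in $\lambda$
with constant term $1$. For each $y$, the determinant of left multiplication by
$y+\lambda u_y$ is a polynomial in $\lambda$ whose leading coefficient is a unit.
These finitely many polynomials are nonzero modulo $\fm$, and $k$ is infinite,
so for some $\lambda$ all their values are units of $\cO$. For that $\lambda$ the
family is a unital basis.
\end{proof}

\begin{cor}[{cf.\ \cite[Corollary 2.5]{BG2}}]\label{cor:block}
The block algebra $\cB$ is a bifree $D$-algebra with a unital invariant basis.
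\end{cor}

\begin{proof}
It is a corner of $\cO G$, which has the bifree basis $G$. If
$\varphi\in\Phi(\cB)\subseteq\Phi(\cO G)$, then $\Delta(\varphi)$ fixes some
$g\in G$, and $gb$ is a unit of $\cB$ lying in $\cB^\varphi$.
\end{proof}

\section{Twisted units}\label{sec:twisted}

\begin{definition}[{\cite[\S5]{BG1}}]\label{def:twisted}
A \emph{twisted unit} of $\varphi\colon P\to Q$ is an element $u\in\cA(\varphi)$
such that $u^\dag u=1_{\cA(P)}$ for some $u^\dag\in\cA(\varphi^{-1})$. The algebra
$\cA$ \emph{has all twisted units} if every $\varphi\in\Phi(\cA)$ has one.
\end{definition}

The definition is one-sided, but a dimension count from \cite[\S5]{BG1}
supplies the other side.

\begin{lemma}\label{lem:twosided}
Suppose $\cA$ has all twisted units. If $\varphi\in\Phi(\cA)$ and $u,u^\dag$ are as
above, then $uu^\dag=1_{\cA(Q)}$.
\end{lemma}

\begin{proof}
As $\cA(\varphi)$ is a nonzero right $\cA(P)$-module, $1_{\cA(P)}\ne0$. Hence
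$u^\dag\ne0$ and $\varphi^{-1}\in\Phi(\cA)$. The linear map $\cA(P)\to\cA(Q)$,
$a\mapsto uau^\dag$, has the left inverse $c\mapsto u^\dag cu$. A twisted unit of
$\varphi^{-1}$ likewise gives an injection $\cA(Q)\to\cA(P)$. So the dimensions
agree, and the left inverse is also a right inverse. Evaluating at $c=1$ gives
$1=u(u^\dag u)u^\dag=uu^\dag$.
\end{proof}

\begin{theorem}\label{thm:twisted}
$\cA$ has a unital invariant basis if and only if it has all twisted units.
\end{theorem}

\begin{proof}
Let $\varphi\colon P\to Q$ lie in $\Phi(\cA)$. If $\cA$ has a unital invariant
basis, then $\cA^\varphi$ contains a unit $w$, and $\br_\varphi(w)$ is a twisted
unit.

Conversely, suppose $\cA$ has all twisted units. Every restriction of $\varphi$
lies in $\Phi(\cA)$, so Lemmas~\ref{lem:twosided} and~\ref{lem:dictionary}(ii)
give $\br_R(e_1)\sim\br_R(e_2)$ in $\cE_\varphi(R)$ for all $R\le P$. By
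Proposition~\ref{prop:key}, $e_1\sim e_2$ in $\cE_\varphi^P$; that is,
$\cA^\varphi$ contains a unit. Now apply Lemma~\ref{lem:basis}.
\end{proof}

\section{Balanced corner algebras}\label{sec:balance}

\subsection{Balance in an ambient algebra}

Suppose that $\cA=\ell\hA\ell$, where $\hA$ is a bifree $S$-algebra with a unital
invariant basis and $\ell\in\hA^S$ is an idempotent. Let $\varphi\colon P\to Q$ be
such that $\hA^\varphi$ contains a unit $w$. By Lemma~\ref{lem:basis}, this holds
for every $\varphi\in\Phi(\cA)$. For a local point $\gamma$ of $\hA^P$, put
$\theta_\varphi(\gamma)={}^w\gamma$. Two choices of $w$ differ by a unit of $\hA^P$,
so $\theta_\varphi$ depends only on $\varphi$. In \cite{BG1} this bijection is
defined by conjugating with any twisted unit in $\hA(\varphi)$; the choice
$\br_\varphi(w)$ shows that the two definitions agree.

\begin{definition}[{\cite[\S6]{BG1}}]\label{def:balanced}
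$\cA$ is \emph{balanced at $\varphi$} if
$m(\gamma,\ell)=m(\theta_\varphi(\gamma),\ell)$ for every local point $\gamma$ of
$\hA^P$. It is \emph{balanced in $\hA$} if it is balanced at every
$\varphi\in\Phi(\cA)$.
\end{definition}

\begin{lemma}\label{lem:corner}
Put $C=\hA(P)$, $i=\br_P(\ell)$ and $j=\br_P(w^{-1}\ell w)$. There is an algebra
isomorphism, respecting the four entries,
\[
\cE_\varphi(P)=\begin{pmatrix}\cA(P)&\cA(\varphi^{-1})\\
\cA(\varphi)&\cA(Q)\end{pmatrix}\cong
\begin{pmatrix}iCi&iCj\\ jCi&jCj\end{pmatrix}.
\]
Moreover, $\cA$ is balanced at $\varphi$ if and only if $i\sim j$ in $C$, and this
holds if and only if $\br_P(e_1)\sim\br_P(e_2)$.
\end{lemma}

\begin{proof}
Let $\ell'=w^{-1}\ell w\in\hA^P$. In $M_2(\hA)$, conjugation by $\diag(1,w^{-1})$
sends $\diag(x,\varphi(x))$ to $\diag(x,x)$ for $x\in P$, and it sends
$\cE_\varphi=M_2(\cA)$ onto the corner cut out by $\diag(\ell,\ell')$. Taking Brauer
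quotients at $P$ gives the isomorphism, and with it the last equivalence. Since
$m(\theta_\varphi(\gamma),\ell)=m(\gamma,\ell')$, the first equivalence is
\eqref{eq:local}.
\end{proof}

\begin{theorem}\label{thm:balanced}
$\cA$ has a unital invariant basis if and only if it is balanced in $\hA$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:corner}, \ref{lem:dictionary}(ii) and~\ref{lem:twosided},
$\cA$ is balanced in $\hA$ if and only if it has all twisted units. Apply
Theorem~\ref{thm:twisted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:block}, Theorems~\ref{thm:twisted} and~\ref{thm:balanced}
apply with $\hA=\cB$ and $\cA=\cS$.
\end{proof}

\subsection{Intrinsic balance}

Now let $\cA$ be any bifree $S$-algebra, and let $\gamma$ and $\delta$ be local
points of $\cA^P$ and $\cA^Q$. An isomorphism $\varphi\colon P\to Q$ is an
\emph{isofusion} $P_\gamma\to Q_\delta$ if there are $i\in\gamma$, $j\in\delta$ and
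$u\in\cA^\times$ with $u(xi)u^{-1}=\varphi(x)j$ for all $x\in P$.

\begin{definition}[{\cite[\S6]{BG1}}]
$\cA$ is \emph{intrinsically balanced} if both of the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $\varphi\colon P\to Q$ in $\Phi(\cA)$ and each local point $\gamma$
of $\cA^P$, there is a unique local point $\delta$ such that $\varphi$ is an
isofusion $P_\gamma\to Q_\delta$.
\item $m(\gamma,1)=m(\delta,1)$ whenever there is an isofusion
$P_\gamma\to Q_\delta$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:intrinsic}
$\cA$ has a unital invariant basis if and only if it is intrinsically balanced.
\end{theorem}

\begin{proof}
Suppose $\varphi$ is an isofusion, with $i,j,u$ as above. Then $s=ui=ju$ lies in
$j\cA^\varphi i$, the element $t=iu^{-1}$ lies in $i\cA^{\varphi^{-1}}j$, and $ts=i$,
$st=j$. Therefore
\begin{equation}\label{eq:isofusion}
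\diag(i,0)\sim\diag(0,j)\quad\text{in }\cE_\varphi^P.
\end{equation}
Also $\varphi\in\Phi(\cA)$, since
$\br_{\varphi^{-1}}(t)\br_\varphi(s)=\br_P(i)\ne0$.

Let $\cA$ be intrinsically balanced and $\varphi\in\Phi(\cA)$. By (a), (b) and
\eqref{eq:isofusion}, each local point of $\cE_\varphi^P$ that occurs in $e_1$
occurs with the same multiplicity in $e_2$. So $\br_P(e_1)$ is associate to a
summand of $\br_P(e_2)$, which gives a twisted unit of $\varphi$. Apply
Theorem~\ref{thm:twisted}.

Conversely, let $\cA$ have a unital invariant basis. For $\varphi\in\Phi(\cA)$, a
unit $w\in\cA^\varphi$ makes $\varphi$ an isofusion $P_\gamma\to Q_{{}^w\gamma}$, and
$m(\gamma,1)=m({}^w\gamma,1)$. By \eqref{eq:isofusion}, $\gamma$ and $\varphi$
determine the target point of an isofusion. As every isofusion lies in
$\Phi(\cA)$, both (a) and (b) follow.
\end{proof}

Theorems~\ref{thm:twisted}, \ref{thm:balanced} and~\ref{thm:intrinsic} together
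prove Theorem~\ref{thm:general}.

\section{Block fusion systems and characteristic bisets}\label{sec:fusion}

In \cite{BG1} the set $\Phi(\cS)$ is identified with the set of isomorphisms of
$\cF$. In \cite[Theorem 1.8]{BG2} that identification is stated only under
additional hypotheses, and we have not used it. We now check that
Theorem~\ref{thm:main} holds for either set. We need the following result of
Linckelmann \cite[7.7, 7.8]{Lin01}: every member of $\Phi(\cS)$ is an
$\cF$-isomorphism, and every $\cF$-isomorphism onto a fully $\cF$-centralized
subgroup belongs to $\Phi(\cS)$. Note that any $\cF$-isomorphism $\varphi$ is
induced by some $g\in G$, so $\cB^\varphi$ contains the unit $gb$ and balance at
$\varphi$ is defined.

\begin{cor}
Theorem~\ref{thm:main} remains true if \textup{(ii)} and \textup{(iii)} are
required at all isomorphisms of $\cF$.
\end{cor}

\begin{proof}
The new conditions imply the old ones, because $\Phi(\cS)$ consists of
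$\cF$-isomorphisms. Conversely, suppose $\cS$ has a unital invariant basis. Any
$\cF$-isomorphism $\varphi$ can be written as $\psi^{-1}\chi$, where $\psi$ and
$\chi$ are $\cF$-isomorphisms onto a fully centralized subgroup. By
Lemma~\ref{lem:basis} there are units $v\in\cS^\psi$ and $w\in\cS^\chi$. Then
$v^{-1}w$ is a unit in $\cS^\varphi$. By Lemmas~\ref{lem:dictionary}
and~\ref{lem:corner}, $\varphi$ has a twisted unit and $\cS$ is balanced at
$\varphi$.
\end{proof}

A $(D,D)$-biset $X$ is \emph{$\cF$-stable} if, for every $\cF$-morphism
$\varphi\colon P\to D$, twisting the left action of $P$ by $\varphi$ does not change
the isomorphism class of $X$ as a $(P,D)$-biset. This is one of the defining
properties of an $\cF$-characteristic biset.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $X$ be an $\cF$-stable invariant basis of $\cS$, and let
$\varphi\colon P\to Q$ lie in $\Phi(\cS)$. Both $\varphi$ and $\varphi^{-1}$ belong to
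$\cF$. Counting the fixed points of the diagonal subgroups and using
\eqref{eq:dim}, we get
\[
\dim\cS(\varphi)=\dim\cS(P),\qquad\dim\cS(\varphi^{-1})=\dim\cS(Q).
\]
Apply Lemma~\ref{lem:corner} with $\hA=\cB$, so that $C=\cB(P)$ is a direct factor
of the group algebra $kC_G(P)$. Let $(c_{\gamma\delta})$ be the Cartan matrix of
$C$, indexed by its points, and put $d_\gamma=m(\gamma,i)-m(\gamma,j)$. Then
\[
\sum_{\gamma,\delta}c_{\gamma\delta}d_\gamma d_\delta
=\dim iCi-\dim jCi-\dim iCj+\dim jCj=0 .
\]
The Cartan matrix of a finite group algebra over $k$ is symmetric and positive
definite \cite[\S16.1]{Serre}, hence so is that of $C$. Thus every $d_\gamma$ is
zero and $i\sim j$. It follows that $\cS$ is balanced in $\cB$, and
Theorem~\ref{thm:main} provides a unital invariant basis.
\end{proof}

\end{document}
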